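\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\FY}{\mathcal F^{Y}}
\newcommand{\Fa}{\mathcal F^{as}}
\newcommand{\Fb}{\mathcal F^{b}}
\newcommand{\Fbl}{\mathcal F^{bl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\bs}{\mathbf s}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Pierced surfaces and finite type invariants]
{Pierced surfaces and finite type invariants of 3--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pierced surface is a surface with one boundary circle, together with a
framed knot that meets it once. We use surgery on pierced surfaces to give a
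short proof of the theorem of Garoufalidis, Goussarov and Polyak that
Y--graphs, blinks, algebraically split links and boundary links define the
same finite type invariants of homology spheres once 2 is inverted. We also
recover their integral inclusions and their description of the graded spaces
by trivalent graphs. The calculus of clovers is replaced by two formulas. One
writes twice a surgery difference as a second difference. The other expands a
pierced surface in a symplectic basis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite type invariants}
A function on an abelian group is polynomial if its iterated differences
vanish from some order on. Differences of one order can sometimes be traded
for differences of another. If $f$ is even, its second difference in the
directions $x$ and $-x$ is twice a first difference:
\[
f(0)-f(x)-f(-x)+f(x-x)=2\bigl(f(0)-f(x)\bigr).
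\]
Finite type invariants of 3--manifolds are defined like polynomials, with
surgeries in place of translations. The identity above has an exact
topological counterpart, which explains why the various definitions agree
after 2 is inverted.

\subsection{Finite type invariants of 3--manifolds}
T~Ohtsuki \cite{Oh} defined finite type invariants of homology spheres by
surgery on algebraically split links. S~Garoufalidis \cite{Ga1} used boundary
links, Garoufalidis and J~Levine \cite{GL} used blinks, and M~Goussarov
\cite{Gu} and K~Habiro \cite{Ha} used Y--graphs. A partial comparison over
$\mathbb Q$ was made in \cite{GL}. The full comparison is due to Garoufalidis,
Goussarov and M~Polyak \cite{GGP}, who deduced it from their calculus of
clovers. E~Auclair and C~Lescop \cite{AL} later treated the graded form of that
calculus by algebraic topology, referring to \cite{GGP} for the comparison.

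This paper has two goals:
\begin{itemize}
\item To obtain the inclusions over $\Z[1/2]$ from one exact identity
(Proposition \ref{double}). It replaces two downward inductions of \cite{GGP},
and the relative versions of the calculus on which they depend.
\item To obtain multilinearity, the AS and IHX relations and the rule for
special leaves from one formula (Proposition \ref{formula}).
\end{itemize}
We shall not need clovers of higher degree, the moves $Y_2$--$Y_4$ of
\cite{GGP}, or the inverse of a Y--graph. Apart from elementary Kirby moves,
we quote only the two classical facts stated in Section \ref{classical}.

Several ingredients come from earlier work. The descriptions of a Y--surgery
by two-component links are known \cite{Ma,Ha,GGP}, and the slicing of blinks is
from \cite{GL}; we include the proofs. From \cite{GGP} we keep the idea of
counting leaves against the discs of a trivial link, the idea of selecting a
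boundary sublink, and the two-step plan of Section \ref{sec-b}. The
description of brackets by linking numbers in Section \ref{sec-graded} is
close to \cite{AL}, and relations like those of Corollary \ref{relations}
occur in the work of G~Massuyeau and J-B~Meilhan \cite{MM}. Closed surfaces are
a source of relations in \cite{Ga2}, and a surface of genus three underlies
the geometric IHX relation of \cite{CST}. Proposition \ref{double} is
analogous to the fact, due to D~Johnson \cite{Jo}, that the square of a
separating twist lies in the commutator subgroup of the Torelli group.

\subsection{Y--graphs}
Manifolds are compact, connected, oriented and 3--dimensional. Take a planar
tripod in $\R^3$ and attach a loop to the end of each of its three
\emph{edges}. The loops $l_1,l_2,l_3$ are the \emph{leaves}. Let $N$ be a
regular neighborhood of this graph. Place Borromean rings
$\beta_1,\beta_2,\beta_3$ at the center, and pull $\beta_i$ out along the
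$i$-th edge so that it clasps $l_i$. Give all six curves the framing 0. The
picture is invariant under a rotation $\rho$ of order three.

A \emph{Y--graph} in $M$ is an orientation-preserving embedding of $N$, which
we record by the image of the framed graph. Surgery on a Y--graph is surgery
on the image of the six curves. A \emph{Y--link} is a disjoint union of
Y--graphs.

\subsection{The four filtrations}
Let $\cF$ be the free abelian group on the oriented diffeomorphism classes of
manifolds. For disjoint framed links $s_1,\dots,s_n$ in $M$, define the
\emph{bracket}
\[
[M;s_1,\dots,s_n]=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}M_{s_I}\in\cF,
\qquad s_I=\bigcup_{i\in I}s_i,
\]
where a subscript on $M$ denotes surgery. Inside a bracket, a capital letter
naming a link or a Y--link stands for the list of its components.

An \emph{AS--link} in an integral homology sphere ($\Z$HS) is a link with
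framings $\pm1$ and zero linking numbers. It is a \emph{boundary link} if its
components bound disjoint surfaces. (All surfaces are orientable.) A
\emph{blink pair} is the boundary $B^-\cup B^+$ of a surface with two boundary
circles, where $B^\pm$ has framing $\pm1$ relative to the surface. We consider
the following subgroups of $\cF$.
\begin{itemize}
\item $\FY_n(M)$ is generated by the brackets $[M;G]$ of Y--links with at
least $n$ components. We put $\FY_n=\FY_n(S^3)$.
\item $\Fbl_n(M)$ is generated by the brackets of at least $n$ blink pairs in
$M$ with disjoint surfaces.
\item $\Fa_n$ and $\Fb_n$ are generated by the brackets $[M;L]$, where $M$ is
any $\Z$HS and $L$ is an AS--link, respectively a boundary link, with at least
$n$ components.
\end{itemize}

\subsection{The main results}
We prove the comparison theorem of \cite{GGP} with explicit powers of 2.

\begin{thm}\label{main}
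For every $n\ge1$:
\begin{itemize}
\item[(a)] $\Fbl_n(M)=\FY_n(M)$ for every manifold $M$;
\item[(b)] $2\,\FY_{2n-1}\subset\FY_{2n}$;
\item[(c)] $2^n\Fa_{3n}\subset\FY_{2n}\subset\Fa_{3n}$;
\item[(d)] $2^n\Fb_{n}\subset\FY_{2n}\subset\Fb_{n}$.
\end{itemize}
In particular $\FY_{2n-1}$, $\FY_{2n}$, $\Fa_{3n}$ and $\Fb_n$ coincide after
tensoring with $\Z[1/2]$.
\end{thm}

By Theorem \ref{ASinY}, the groups $\Fa_{3n-2}$ and $\Fa_{3n-1}$ may be added
to the last list. An invariant has degree at most $d$ for a filtration if it
vanishes on the term of index $d+1$. So for invariants of homology spheres
with values in a $\Z[1/2]$--module the four notions of finite type agree, and
the degrees satisfy $2d^{as}=6d^b=3d^{bl}=3d^Y$. The description of
$\FY_m/\FY_{m+1}$ by trivalent graphs, also from \cite{GGP}, is Theorem
\ref{graphs}.

\section{Surgery on pierced surfaces}

\subsection{Surgery on links}
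Two framed links in a submanifold $V$ are \emph{equivalent} if the results of
surgery on $V$ are diffeomorphic relative to $\partial V$. An entry of a
bracket may be replaced by an equivalent one whenever $V$ misses the other
entries. We use three standard moves \cite{K}.
\begin{itemize}
\item A strand may be \emph{slid} over a surgery component.
\item A component may be \emph{cancelled} against a 0--framed meridian whose
disc meets nothing else.
\item A $\pm1$--framed unknot may be erased, at the cost of a full twist on
the strands through its disc.
\end{itemize}

Let $\bs$ be a list of entries, and let $t=t_1\cup\dots\cup t_r$ be disjoint
from them. Expanding $\prod(1-t_i)$ and $\prod(1-(1-t_i))$ formally gives
\begin{align}
[M;\bs,t_1,\dots,t_r]&=\sum_I(-1)^{|I|}[M_{t_I};\bs],\label{absorb}\\
[M_t;\bs]&=\sum_I(-1)^{|I|}[M;\bs,(t_i)_{i\in I}],\label{release}\\
[M;\bs,t]=[M;\bs]-[M_t;\bs]
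&=\sum_{I\ne\emptyset}(-1)^{|I|+1}[M;\bs,(t_i)_{i\in I}].\label{split}
\end{align}

\subsection{Pierced surfaces}
A \emph{pierced surface} $P=(l,\Sigma)$ consists of a connected surface
$\Sigma$ with one boundary circle, and a framed knot $l$ meeting $\Sigma$
transversally in a single interior point. Surgery on $P$ is surgery on
$l\cup\partial\Sigma$, with $\partial\Sigma$ framed by $\Sigma$. It counts as
one entry of a bracket. We always orient so that $l\cdot\Sigma=1$.

A \emph{marking} of $P$ is a geometric symplectic basis
$a_1,b_1,\dots,a_g,b_g$ of $\Sigma$, with $a_i\cdot b_i=1$, that misses $l$.
Curves on $\Sigma$ are framed by $\Sigma$. A neighborhood of $P$ is
$\Sigma\times[0,1]$ with a 1--handle attached, and twisting the handle changes
the framing of $l$ arbitrarily. Hence any two marked pierced surfaces of the
same genus are identified by an orientation-preserving diffeomorphism of their
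neighborhoods. In particular, a local statement about framings may be checked
in any convenient embedding in $S^3$.

\begin{lem}\label{band}
Let $X\subset M$ be a framed link or graph, and let $\Sigma\subset M\sm X$ be
a connected surface with one boundary circle, joined to $X$ by a band. There
is a pierced surface $(l,\Sigma)$ in $M\sm X$, with $l$ near the band, on
which surgery turns $(M,X)$ into $(M,X\#\partial\Sigma)$.
\end{lem}

\begin{proof}
Take a thin disc that contains the core of the band and is transverse to the
band. It meets $X$ and $\partial\Sigma$ once each. Let $l$ be its 0--framed
boundary. Slide $X$ over $\partial\Sigma$ along the band. This removes $X$
from the disc, so $\partial\Sigma$ cancels against $l$.
\end{proof}

\subsection{The doubling identity}
\begin{prop}\label{double}
Let a knot $K$ bound a connected surface $\Sigma$ and have framing
$\epsilon=\pm1$ relative to it. Any regular neighborhood $V$ of $\Sigma$
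contains disjoint pierced surfaces $P_1,P_2$ such that, relative to
$\partial V$,
\[
V_{P_1}\cong V_{P_2}\cong V_K,\qquad V_{P_1\cup P_2}\cong V.
\]
Consequently $2[M;\bs,K]=[M;\bs,P_1,P_2]$ whenever $\bs$ misses $V$.
\end{prop}

\begin{proof}
Take parallel copies $\Sigma_1,\Sigma_2$ of $\Sigma$. Their boundaries cobound
a thin annulus $A$. Let $U$ be the $\epsilon$--framed boundary of a small disc
in $A$. Join $U$ to $\partial\Sigma_1$ and to $\partial\Sigma_2$ by two short
bands in $A$, and let $P_i=(l_i,\Sigma_i)$ be given by Lemma \ref{band}.

Surgery on either $P_i$ turns $U$ into a core of $A$, which is a copy of $K$.
Surgery on both turns $U$ into the boundary of the disc obtained by cutting
$A$ open. In each case the framing is still $\epsilon$, because in $S^3$ the
curves $U,\partial\Sigma_1,\partial\Sigma_2$ have zero linking numbers and the
last two are 0--framed. Thus $P_1,P_2$ have the required properties in $V_U$,
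and $V_U\cong V$.
\end{proof}

\subsection{Equivalence of $\Fbl$ and $\FY$}
\begin{lem}\label{torus}
The handlebody $N$ is a regular neighborhood of a marked pierced surface
$(l_1,\Sigma,a,b)$ of genus one, surgery on which is equivalent to the
Y--surgery. For a suitable $\rho$--invariant orientation of the leaves, $a$
and $b$ are homologous in $N$ to $l_2$ and $l_3$. Both have even framing in
$\R^3$.
\end{lem}

\begin{proof}
The ring $\beta_1$ bounds a disc that meets $l_1$ once and one of the other
rings twice. Tube the disc along that ring. This gives the familiar picture of
the Borromean rings in which $\beta_1$ bounds a disc with two untwisted bands,
while $\beta_2$ and $\beta_3$ encircle one band each.

For $i=2,3$, shrink $\beta_i$ along its edge towards $l_i$, dragging its band
along. Slide both sides of the band over $l_i$, out of $\beta_i$, and cancel
$l_i$ against $\beta_i$. What remains is $l_1\cup\partial\Sigma$, where
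$\Sigma$ is a disc pierced by $l_1$, with two bands running along the edges
and around $l_2$ and $l_3$. Let $a,b$ be the cores of the bands. Each comes
from sliding a 0--framed curve over a 0--framed curve, so its framing is even.

Reversing all three leaves reverses $\Sigma$, $a$ and $b$, and so changes the
sign of $a\cdot b$. We choose the orientation for which $a\cdot b=1$.
\end{proof}

We fix this orientation of the leaves. By uniqueness of neighborhoods, every
marked pierced surface of genus one comes in this way from a Y--graph. If a
leaf is \emph{trivial}, that is, 0--framed and bounding a disc that misses
everything else, then the Y--surgery does nothing. Indeed, by symmetry we may
call this leaf $l_1$, and then $\partial\Sigma$ cancels against it.

\begin{lem}\label{blink}
A blink pair bounding a connected surface $S$ of genus $g$ is equivalent to a
pierced surface $(B^-,\Sigma)$ of genus $g$ with the same regular
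neighborhood. Every pierced surface arises in this way.
\end{lem}

\begin{proof}
Slide $B^+$ over $B^-$ along an arc in $S$. If $B^-$ were framed by $S$, the
new curve would bound the surface obtained from $S$ by removing a collar of
$B^-$ and a strip along the arc. The actual framing makes one more turn around
$B^-$. This adds to the surface a small finger, pierced once by $B^-$. Call
the result $\Sigma$. In an embedding in $S^3$ where $S$ induces the framing 0
on $B^\pm$, the new curve has framing $1-1=0$, so it is framed by $\Sigma$.
Both neighborhoods consist of the thickened cut surface joined to a solid
torus around $B^-$. The converse follows from uniqueness of neighborhoods.
\end{proof}

Hence $N\cong S\times[0,1]$ with $S$ of genus one, and the Y--surgery reglues
$N$ by opposite Dehn twists along two homologous curves of $\partial N$. This
diffeomorphism acts trivially on $H_1(\partial N)$. We obtain:

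\begin{cor}\label{reglue}
Y--surgery replaces $N$ by a handlebody in which the same classes of
$H_1(\partial N)$ bound. So it takes homology spheres to homology spheres, and
preserves linking numbers and framings there. Any graph in $M_G$ can be pushed
off the new handlebodies.
\end{cor}

\begin{lem}\label{slice}
A pierced surface $(l,\Sigma)$ with a marking $a_1,b_1,\dots,a_g,b_g$ is
equivalent, in its neighborhood $V$, to $g$ disjoint marked pierced surfaces
$(y_i,\Sigma_i,a_i,b_i)$ of genus one. Each $y_i$ is homologous to $l$ in $V$,
and has the same framing as $l$ if $V\subset S^3$.
\end{lem}

\begin{proof}
Pass to the surface $S$ of Lemma \ref{blink}, choosing the finger away from
the marking. Two parallel curves on $S$ with relative framings $+1$ and $-1$
cancel. This settles the case $g=0$. Otherwise insert $g-1$ such pairs, so as
to cut $S$ into a chain of $g$ blink surfaces of genus one, the $i$-th
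containing $a_i$ and $b_i$. Apply Lemma \ref{blink} to each piece. Its
negative boundary component $y_i$ is homologous to $l=B^-$ on $S$, and the
piece lies on the same side of $y_i$ as $S$ does of $l$. So the orientations
agree, and so do the framings, which are computed by the Seifert form of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemmas \ref{torus} and \ref{blink}, a Y--graph is equivalent to a blink
pair, so $\FY_n(M)\subset\Fbl_n(M)$. Conversely, the surface of a blink pair
can be made connected by a tube. The pair is then equivalent to a Y--link near
that surface, by Lemmas \ref{blink}, \ref{slice} and \ref{torus}. Apply
\eqref{split} to each entry.
\end{proof}

The same argument shows that a bracket of $n$ disjoint pierced surfaces lies
in $\FY_n(M)$. Applying Proposition \ref{double} to several knots at once, we
get:

\begin{cor}\label{mixed}
Let the $r$ components of a link $K\subset M$ bound disjoint surfaces, and
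have framings $\pm1$ relative to them. If these surfaces miss a
$d$--component Y--link $G$, then $2^r[M;K,G]\in\FY_{2r+d}(M)$.
\end{cor}

\subsection{Homology spheres}\label{classical}
We quote two classical facts.
\begin{itemize}
\item[(A)] Every $\Z$HS is obtained by surgery on an AS--link in $S^3$.
(Stabilize a surgery presentation and diagonalize its linking matrix.)
\item[(B)] (Matveev \cite{Ma}, Murakami and Nakanishi \cite{MN}.) Two ordered
oriented links in $S^3$ with the same pairwise linking numbers are related by
a sequence of $\Delta$--moves.
\end{itemize}
A $\Delta$--move is a band sum of three strands with the three Borromean
rings. Sliding and cancelling as in Lemma \ref{band} identifies it with
surgery on a Y--graph whose leaves are small 0--framed meridians of the link.

Let $L\subset S^3$ be an AS--link, and let $O$ be the trivial link with the
same framings. Apply (B), pushing each Y--graph off the earlier handlebodies.
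This gives a Y--link $G$ such that
\begin{equation}\label{undo}
(S^3,L)\cong(S^3_G,O),\qquad
\text{and every leaf of $G$ is a small meridian of $O$.}
\end{equation}

\begin{lem}\label{sphere}
If $M$ is a $\Z$HS, then $\FY_n(M)\subset\FY_n$.
\end{lem}

\begin{proof}
By (A) and \eqref{undo} we have $M\cong(S^3_O)_G$, and $S^3_O\cong S^3$. Push
a given Y--link in $M$ off the new handlebodies and apply \eqref{release}.
\end{proof}

\section{The structure of the graded spaces $\cG_m$}\label{sec-graded}

Put $\cG_m=\FY_m/\FY_{m+1}$. In this section Y--links lie in $S^3$, and their
components are numbered.

\subsection{The dependence on linking numbers}
\begin{lem}\label{linking}
For an $m$--component Y--link $G$, the class of $[S^3;G]$ in $\cG_m$ depends
only on the linking numbers between leaves of different components, and on the
framings of the leaves modulo 2.
\end{lem}

\begin{proof}
By \eqref{split}, surgery on a pierced surface disjoint from $G$ changes the
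bracket by an element of $\FY_{m+1}$. Suppose first that the leaves of two
Y--links have the same linking matrix, diagonal included. By (B) we may assume
that the leaves coincide as framed oriented links. The Y--links then differ by
isotopy, by crossing changes between an edge and another strand, and by full
twists of edges.

A meridian of an edge bounds a punctured torus $\Sigma$ disjoint from $G$,
which follows the edge and encloses its leaf. A crossing change with the edge
is a band sum with $\partial\Sigma$, and a full twist is a $\pm1$ surgery on
$\partial\Sigma$. Both are surgeries on pierced surfaces, by Lemma \ref{band}
and Proposition \ref{double}. So the class depends only on the linking matrix.

Now view one component as $(l,\Sigma,a,b)$, by Lemma \ref{torus}. Changing the
marking does not change the surgery. The framings and mutual linking numbers
of $l$, $a$ and a push-off of $b$ differ from those of the leaves by universal
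constants. Moving $a$ across the point $l\cap\Sigma$ changes its linking
number with $l$ by $\pm1$, with either sign, and changes no other entry. By
this and the symmetry $\rho$, linking numbers within a component are
irrelevant.

Finally, pass to the marking $(a-b,b)$, change the linking number of these two
curves by one, and return to the marking $(a,b)$. The framing of $a=(a-b)+b$
has changed by 2, and no other relevant entry has changed.
\end{proof}

\subsection{The surface formula}
Fix a Y--link $G'$ with $m-1$ components. Let $H=\Z^{3m-3}\oplus\Z/2$, with a
basis element $e_p$ for each leaf $p$ of $G'$ and a generator $\tau$ of
$\Z/2$. An oriented framed knot $x$ disjoint from $G'$ has a \emph{class}
$\bar x\in H$, given by its linking numbers with the leaves and its framing
modulo 2. For curves on a surface disjoint from $G'$, the Seifert form gives
\[
\overline{a+b}=\bar a+\bar b+(a\cdot b)\,\tau .
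\]
Let $\Phi(x,y,z)\in\cG_m$ be the bracket of $G'$ and one more Y--graph, whose
leaves have classes $x,y,z\in H$. It is well defined by Lemma \ref{linking},
and it is cyclically symmetric. It vanishes if an argument is 0, since that
leaf can then be chosen trivial. Lemma \ref{slice} and \eqref{split} give at
once:

\begin{prop}\label{formula}
If $P=(l,\Sigma)$ is a pierced surface disjoint from $G'$, then for every
marking
\[
[S^3;G',P]=\sum_{i=1}^g\Phi(\bar l,\bar a_i,\bar b_i)\quad\text{in }\cG_m.
\]
\end{prop}

The left side does not involve the marking. This yields the following
relations.

\begin{cor}\label{relations}
The map $\Phi$ is trilinear and antisymmetric, and $\Phi(x,\tau,e_p)=0$.
\end{cor}

\begin{proof}
The knot $l$ and the bands of $\Sigma$ can be embedded with arbitrary classes.
In genus two, compare the markings $(a_1,b_1,a_2,b_2)$ and
$(a_1+a_2,\,b_1,\,a_2,\,b_2-b_1)$. Taking $\bar b_1=\bar b_2=z$, we get
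\[
\Phi(x,y,z)+\Phi(x,y',z)=\Phi(x,y+y',z)+\Phi(x,y',0)=\Phi(x,y+y',z).
\]
In genus one, comparing $(a,b)$ with $(b,-a)$ gives antisymmetry. Comparing
$(a,b)$ with $(a+b,b)$ gives $\Phi(x,\tau,z)=-\Phi(x,z,z)$.

It remains to see that $\Phi(x,e_p,e_p)=0$. Linearity holds in each leaf of
each component, so we may expand in the leaf $p$. In each resulting term $p$
links at most one of the two leaves of class $e_p$. The other one then has
class 0.
\end{proof}

\subsection{Trivalent graphs and $\cG_m$}
Let $\cA_k$ be the abelian group generated by trivalent graphs with $2k$
vertices and a cyclic order at each vertex, with the following relations. A
graph with a loop is zero. Reversing one cyclic order changes the sign (AS).
Finally $\Gamma_1+\Gamma_2+\Gamma_3=0$ (IHX) if the three graphs agree except
at two adjacent vertices, where they read
\[
(p_0,p_1,*)(*,p_2,p_3),\qquad(p_0,p_2,*)(*,p_3,p_1),\qquad
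(p_0,p_3,*)(*,p_1,p_2).
\]
Here $*$ is the edge joining the two vertices, and the $p_i$ name the far ends
of the other edges.

For a graph $\Gamma$ with $2k\le m$ vertices, choose a Y--link $G_\Gamma$ as
follows. It has a component for each vertex, with 0--framed leaves
corresponding to the half-edges in their cyclic order. The two leaves
belonging to an edge have linking number 1. There are $m-2k$ \emph{extra}
components, all of whose leaves have framing 1. All other linking numbers are
0. Put $\psi(\Gamma)=[S^3;G_\Gamma]\in\cG_m$. By Lemma \ref{linking} this does
not depend on the choice. Up to sign, these are the generators used in
\cite{GGP}.

\begin{thm}\label{graphs}
The map $\psi$ induces a surjection $\bigoplus_{2k\le m}\cA_k\to\cG_m$. If
$2k<m$, then $2\psi(\cA_k)=0$.
\end{thm}

\begin{proof}
\emph{Surjectivity.} Take a Y--link and expand linearly in one leaf $q$. We
may assume that its class is $\tau$ or $e_p$. In the second case expand in
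$p$. Only the term in which $p$ has class $e_q$ survives, since in the others
$q$ has class 0. Continue with the remaining leaves. In the end each leaf
either has class $\tau$ or is paired with one other leaf. If some component
has leaves of both kinds, the term vanishes because $\Phi(x,\tau,e_p)=0$. The
other terms have the form $\psi(\Gamma)$.

\emph{Relations.} A loop gives a leaf of class 0. The AS relation is the
antisymmetry of $\Phi$, and the torsion statement follows from $2\tau=0$.
Consider the IHX relation. If two of the four ends are joined to each other,
one graph has a loop and the other two cancel by AS. So assume that
$p_0,\dots,p_3$ are half-edges at other vertices.

Form $G'$ by replacing the two components in question by a single one. Its
leaves $v_1,v_2,v_3$ are 0--framed, and $v_i$ links $p_i$ once and no other
leaf. The boundary of a neighborhood of this component is a closed surface of
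genus three, marked by longitudes $a_i$ and meridians $b_i$ of the $v_i$. Take
a knot $l$ of class $e_{p_0}$ outside this surface, and push a short finger of
$l$ through it. Remove a small disc around one of the two intersection points.
We obtain a pierced surface $(l,\Sigma)$ with $\bar a_i=e_{p_i}$ and
$\bar b_i=\pm e_{v_i}$, the sign being independent of $i$.

Surgery on $(l,\Sigma)$ does nothing, since $\partial\Sigma$ is a 0--framed
meridian of $l$. By Proposition \ref{formula},
\[
\sum_{i=1}^3\Phi(e_{p_0},e_{p_i},e_{v_i})=0.
\]
In the $i$-th term, $v_i$ links both $p_i$ and the third leaf of the new
component. Expand in $v_i$. When $v_i$ links only $p_i$, that third leaf has
class 0. The remaining term is $\psi(\Gamma_i)$.
\end{proof}

For odd $m$ we always have $2k<m$, so $2\cG_m=0$. This is Theorem
\ref{main}(b).

\section{The equivalence of the $\Fa$ and $\FY$ filtrations}

\subsection{Plan of the proof}
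Both inclusions are proved by counting in brackets $[S^3;G,O]$. Here and
below, $G$ is a Y--link and $O$ is a $\pm1$--framed trivial link disjoint from
$G$. The components of $O$ bound given disjoint discs, which are transverse to
$G$ and miss its vertices.

\subsection{Undoing Y--graphs}
\begin{lem}\label{lace}
Every element of $\FY_m$ is an integral combination of brackets $[S^3;G,O]$ in
which $G$ has at least $m$ components, each disc meets $G$ in at most two
points, and each leaf meets a disc.
\end{lem}

\begin{proof}
Start with $O=\emptyset$, and induct on the number of leaves that miss the
discs. Let $l$ be such a leaf. The complement of the discs is simply
connected. So $l$ can be made trivial, away from the discs, by crossing
changes between $l$ and $G$ and by changes of its framing. At that point the
bracket is zero.

Each change is a $\pm1$ surgery on the boundary $c$ of a new small disc. This
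disc meets the current Y--link $G_t$ in at most two points, one of them on
$l$. By \eqref{split}, the change alters the bracket by $[S^3;G_t,O,c]$. In
this bracket fewer leaves miss the discs.
\end{proof}

\begin{thm}\label{YinAS}
$\FY_{2n}\subset\Fa_{3n}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lace} with $m=2n$. There are at least $6n$ leaves, hence at
least $3n$ discs. By Corollary \ref{reglue}, $O$ is an AS--link in $S^3_{G'}$
for each $G'\subset G$. Apply \eqref{absorb}.
\end{proof}

\subsection{Constructing a boundary sublink}
Call a selection of discs \emph{admissible} if each component of $G$ either
meets at most one selected disc, or has at most one leaf that meets the
selected discs.

\begin{lem}\label{select}
Let $G$ have $d$ components, and let $K\subset O$ bound an admissible
selection of $r$ discs. Let $p$ be the number of components of $G$ with a leaf
meeting these discs. Then $[S^3;G,O]$ is an integral combination of brackets
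$[M;K,G^0]$, where $M$ is a $\Z$HS, $G^0$ is a Y--link with $d-p$ components,
and $K$ bounds disjoint surfaces missing $G^0$. In particular
$[S^3;G,O]\in\Fb_r$.
\end{lem}

\begin{proof}
Let $G^0$ consist of the other $d-p$ components. Absorb $G\sm G^0$ and
$O\sm K$ into the manifold by \eqref{absorb}. Remove from the selected discs
their intersections with thin handlebodies around the components of $G$. We
must fill the resulting circles again inside each handlebody, reglued or not,
so that different discs stay disjoint and $G^0$ is avoided.

If two leaves of a component are met, then all its circles belong to one disc.
Oriented by that disc, they together bound an oriented surface in the
handlebody, by Corollary \ref{reglue}.

Otherwise choose a leaf $l$ such that the other two leaves are not met. The
circles are meridians of edges and parallel meridians of $l$. A meridian of an
edge separates the boundary of the handlebody. Fill it with the side away from
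$l$. These sides are nested or disjoint, so they become disjoint when pushed
into a collar, the larger ones deeper. They miss the graph, which completes
the construction for $G^0$. By Corollary \ref{reglue}, a meridian of $l$
bounds a surface in the handlebody. We take this surface vertical in the
collar, so that it misses the fillings already made, and fill the meridians of
$l$ with parallel copies of it.
\end{proof}

\subsection{Undoing an AS--link}
The next theorem completes the proof of Theorem \ref{main}(c).

\begin{thm}\label{ASinY}
$2^{\lceil k/3\rceil}\Fa_k\subset\FY_{\lceil 2k/3\rceil}$.
\end{thm}

\begin{proof}
Let $L$ be an AS--link in $M=S^3_{L_0}$, with $L_0$ as in (A). Slide $L$ over
$L_0$ until all linking numbers between $L$ and $L_0$ vanish. Then $L\cup L_0$
is an AS--link in $S^3$. By \eqref{release}, it is therefore enough to treat
AS--links in $S^3$. By \eqref{undo} and \eqref{release}, it is enough to treat
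brackets $[S^3;G,O]$ with at least $k$ discs, in which each leaf meets the
union of the discs exactly once.

Let $G$ have $d$ components. Suppose that $z$ discs meet no leaf and $u$ discs
meet exactly one. Counting leaves gives
\[
3d\ \ge\ u+2(k-u-z).
\]
Select the $z$ discs of the first kind. In addition, for each component of $G$
with a leaf on a disc of the second kind, select one such disc. If there are
$p$ such components, then $3p\ge u$. The selection is admissible and has
$r=z+p$ discs. Moreover
\[
2r+(d-p)=2z+p+d\ \ge\ 2z+\frac u3+\frac{2k-u-2z}{3}\ \ge\ \frac{2k}{3}.
\]
If $r\le\lceil k/3\rceil$, the claim follows from Lemma \ref{select},
Corollary \ref{mixed} and Lemma \ref{sphere}. If $r$ is larger, the bracket
lies in $\Fb_{\lceil k/3\rceil}$, and we apply Corollary \ref{mixed} to
$\lceil k/3\rceil$ of the knots, absorbing the others by \eqref{absorb}.
\end{proof}

\section{The equivalence of the $\Fb$ and $\FY$ filtrations}\label{sec-b}

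\subsection{Plan of the proof}
By \eqref{absorb}, the group $\Fb_n$ is generated by brackets of boundary
links with exactly $n$ components. So $2^n\Fb_n\subset\FY_{2n}$ follows from
Corollary \ref{mixed} with $d=0$ and Lemma \ref{sphere}. For the other
inclusion, we first show that $\Fb_n$ contains some term of the
Y--filtration, and then descend through the graded spaces.

\subsection{A weaker inclusion}
\begin{prop}\label{weak}
$\FY_{7n}\subset\Fb_n$.
\end{prop}

\begin{proof}
Take a bracket as in Lemma \ref{lace}, with $m=7n$. By Lemma \ref{select}, we
need an admissible selection of $n$ discs. Call a disc \emph{private} to a
component if it meets two different leaves of that component. If $n$
components have private discs, select one for each.

Otherwise at least $6n$ components have no private disc. Their leaves meet at
least $9n$ discs, none of them private. Choose one leaf of each component of
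$G$, uniformly and independently at random, and select the discs that meet no
unchosen leaf. This selection is admissible. A disc that is not private is
selected with probability at least $1/9$. Hence some choice selects at least
$n$ discs.
\end{proof}

\subsection{The inclusion $\FY_{2n}\subset\Fb_n$}
\begin{prop}\label{step}
$\FY_m\subset\Fb_{\lceil m/2\rceil}+\FY_{m+1}$.
\end{prop}

\begin{proof}
By Theorem \ref{graphs} it is enough to treat $[S^3;G_\Gamma]$, where $\Gamma$
has $2k\le m$ vertices. In each component of $\Gamma$, cut the edges outside a
spanning tree and take one free end as a root. The result can be read as an
iterated Lie bracket. The AS and IHX relations rewrite it as a combination of
left-normed brackets, whose trivalent vertices lie on a single path. A
component has an even number of vertices, so alternate edges of this path
cover each vertex once. We may therefore assume that $\Gamma$ has a perfect
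matching and no loops.

For each of the $k$ matching edges, take a disc meeting $G_\Gamma$ in just two
points, one on each of the two corresponding leaves, both positive. For each
extra component, take a disc meeting $G_\Gamma$ in just one point, on a leaf
of that component. Choose these discs disjoint, and let $O$ be their boundary,
framed by $+1$. Each component of $G_\Gamma$ meets exactly one disc, and there
are $m-k\ge m/2$ discs. So $[S^3;G_\Gamma,O]\in\Fb_{\lceil m/2\rceil}$ by
Lemma \ref{select}.

Expand this bracket in $O$ by \eqref{absorb}. Surgery on the circle of a
matching edge subtracts 1 from the linking number and from both framings of
its two leaves. It thus gives them the class $\tau$, while the other leaves at
their vertices keep classes of the form $e_p$. Surgery on the circle of an
extra component gives its leaf the class 0. By Corollary \ref{relations},
every term with a nonempty sublink of $O$ vanishes in $\cG_m$. Hence
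$[S^3;G_\Gamma,O]=[S^3;G_\Gamma]$ in $\cG_m$.
\end{proof}

Applying Proposition \ref{step} for $m=2n,\dots,7n-1$, and then Proposition
\ref{weak}, we obtain
\[
\FY_{2n}\subset\Fb_n+\FY_{7n}=\Fb_n.
\]
This completes the proof of Theorem \ref{main}.

\end{document}
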